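\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

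\title{Non-Maximal Maximum Likelihood Degree:\\ Exact Criteria for Symmetric Matrices and\\ the Locus for Arbitrary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the linear spaces of symmetric matrices whose maximum likelihood degree equals the degree of their reciprocal variety. They are exactly the spaces inside which the Eckart--Young theorem holds up to a constant. We also give a criterion in terms of tangent cones. As a consequence, every regular real space that projects the positive semidefinite cone to a non-closed set has non-maximal maximum likelihood degree. This was known only after taking Zariski closures. We then replace the determinant by an arbitrary homogeneous polynomial, and determine the Zariski closure of the non-maximal spaces as a union of coisotropic varieties.
\end{abstract}

\section{Introduction}

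A linear space $\cL$ in the space $\SSS^n$ of complex symmetric $n\times n$ matrices defines a Gaussian linear concentration model. Its \emph{maximum likelihood degree} (\emph{ML-degree}) counts the critical points of $X\mapsto\log\det X-\tr(SX)$ on $\cL$ for general $S$. This number is bounded by the degree of the variety of inverses of the matrices in $\cL$. The space is called \emph{ML-maximal} if the bound is attained, which is the case for general $\cL$ \cite{SU}.

Jiang, Kohn and Winter \cite{JKW} determined the Zariski closure of the set of $k$-dimensional spaces that are not ML-maximal. It is a union of coisotropic hypersurfaces of determinantal varieties. The same union is the Zariski closure of the set of \emph{bad} real spaces, those for which the image of the positive semidefinite cone in $\mathrm{Hom}(\cL,\RR)$ is not closed \cite{JS}.

We strengthen this theorem in two ways. First, the set of non-ML-maximal spaces is not closed, so its closure does not decide whether a given space belongs to it. We describe the set itself. Second, ML-maximality makes sense for every homogeneous polynomial in place of the determinant \cite{MSUZ}. We determine the closure in that generality.

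\subsection{Main results}

A space $\cL\subset\SSS^n$ is \emph{regular} if it contains an invertible matrix. We then write $\cL^{-1}$ for the closure of the set of inverses of its invertible matrices. The annihilator of $\cL$ under the trace pairing is $\cL^\perp$. By \cite[Theorem~1.1]{JKW}, a regular space $\cL$ is ML-maximal if and only if
\begin{equation}\label{eq:crit}
\cL^{-1}\cap\cL^\perp=\{0\}.
\end{equation}

Let $D_r$ be the variety of matrices of rank at most $r$, and let $\sigma_1(M)\geq\dots\geq\sigma_n(M)$ be the singular values of $M$. We measure distances in the operator norm, so that $\dist(M,D_r)=\sigma_{r+1}(M)$ by the Eckart--Young theorem and the Takagi factorization. The tangent cone of a variety $Z$ at $x$ is denoted by $\TC_xZ$.

We regard symmetric matrices as quadratic forms, which can be restricted to subspaces. The \emph{iterated restrictions} of $\cL$ are the spaces $W_0=\cL$ and $W_{i+1}=W_i|_{\ker X_i}$, for any choice of singular $X_i\in W_i$. We call a linear space $W$ of quadratic forms \emph{clean} if, for all $r$ and all $X\in W\cap D_r$,
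\begin{equation}\label{eq:clean}
\TC_X(W\cap D_r)=\{A\in W\mid \rank(A|_{\ker X})\leq r-\rank X\}.
\end{equation}
The right-hand side is $W\cap\TC_XD_r$, so the inclusion ``$\subset$'' always holds.

\begin{thm}\label{thm:exact}
For a regular linear space $\cL\subset\SSS^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The space $\cL$ is ML-maximal.
\item[(b)] For every $Y\in\cL^{-1}$ there is an $A\in\cL$ with $YAY=Y$.
\item[(c)] There is a constant $\kappa$ such that $\dist(M,\cL\cap D_r)\leq\kappa\,\sigma_{r+1}(M)$ for all $M\in\cL$ and $0\leq r<n$.
\item[(d)] Every iterated restriction of $\cL$ is clean.
\end{enumerate}
\end{thm}

Conditions (c) and (d) involve neither $\cL^{-1}$ nor $\cL^\perp$. They show that the link with semidefinite programming holds for each individual space.

\begin{cor}\label{cor:bad}
If a regular real linear space of symmetric matrices is bad, then its complexification is not ML-maximal.
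\end{cor}

The converse fails; see Example~\ref{ex:graph}.

Now let $f$ be any non-constant homogeneous polynomial on $V=\CC^N$. A subspace $L\subset V$ is \emph{regular} if $f|_L\neq0$. Its \emph{gradient image} $L^{\nabla f}\subset V^*$ is the closure of $\{\lambda\nabla f(x)\mid x\in L,\ f(x)\neq0,\ \lambda\in\CC\}$. Following \eqref{eq:crit}, we call $L$ \emph{ML-maximal} if $L^{\nabla f}\cap L^\perp=\{0\}$. For the interpretation as an equality of degrees, see \cite[Theorem~5.5]{MSUZ} and \cite[Section~2.3]{DMS}. For $1\leq k<N$, let $\NM_k(f)$ be the Zariski closure in $\Gr(k,V)$ of the set of regular subspaces that are not ML-maximal.

We work with affine cones and affine dimensions. An irreducible cone $Z\subset V$ has a conormal variety $\Con(Z)\subset V\times V^*$, whose projection to $V^*$ is the dual cone $Z^\vee$. We put
\[
\Ch(Z,k):=\{L\in\Gr(k,V)\mid \exists\,(x,y)\in\Con(Z):\ 0\neq x\in L,\ 0\neq y\in L^\perp\}.
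\]
For $k\geq\codim Z$ this is the \emph{coisotropic variety} of $Z$. It is a hypersurface if and only if $k\leq\dim Z^\vee$ \cite[Corollary~6]{Ko}. Finally, consider
\[
G:=\overline{\{(x,\lambda\nabla f(x))\mid f(x)\neq0,\ \lambda\in\CC\}}\subset V\times V^*,\qquad
\Lambda:=G\cap\{\langle x,y\rangle=0\}.
\]
The irreducible components of $\Lambda$ are conormal varieties $\Con(Z)$; see Lemma~\ref{lem:lambda}. We call these finitely many $Z$ the \emph{characteristic cones} of $f$. A cone is \emph{nonlinear} if it is not a linear subspace.

\begin{thm}\label{thm:general}
For every non-constant homogeneous polynomial $f$ on $V$ and all $1\leq k<N$,
\[
\NM_k(f)=\bigcup_Z\Ch(Z,k),
\]
where $Z$ ranges over the nonlinear characteristic cones of $f$ with $\codim Z<k$.

If $k<\dim V^{\nabla f}$, then it suffices to take those $Z$ with $\codim Z<k\leq\dim Z^\vee$, and $\NM_k(f)$ is a union of coisotropic hypersurfaces.
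\end{thm}

The condition $k<\dim V^{\nabla f}$ is automatic if the Hessian determinant of $f$ is not identically zero. It cannot be relaxed (Example~\ref{ex:quadric}). The first case of the next corollary is the theorem of \cite{JKW}, which our proofs do not use.

\begin{cor}\label{cor:matrices}
Let $f$ be the determinant of symmetric $n\times n$ matrices, the determinant of square $n\times n$ matrices, or the Pfaffian of skew-symmetric $n\times n$ matrices with $n$ even. Then $\NM_k(f)$ is the union of the hypersurfaces $\Ch(D_r,k)$ over all $0<r<n$ (even, in the last case) such that, respectively,
\[
\tbinom{n-r+1}{2}<k\leq\tbinom{n+1}{2}-\tbinom{r+1}{2},\qquad
(n-r)^2<k\leq n^2-r^2,\qquad
\tbinom{n-r}{2}<k\leq\tbinom n2-\tbinom r2 .
\]
\end{cor}

\begin{proof}
In each case $G$ is the closure of the set of pairs $(X,\lambda X^{-1})$. Hence $\Lambda$ lies in $\{XY=YX=0\}$, which is the union of the varieties $\Con(D_r)$. A general point of $\Con(D_r)$ is the limit of $(X+tA,\,t(X+tA)^{-1})$ as $t\to0$, for suitable $A$ and $X$ of rank $r$. So the characteristic cones are the $D_r$. Since $D_r^\vee=D_{n-r}$ and $V^{\nabla f}=V^*$, Theorem~\ref{thm:general} gives the claim.
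\end{proof}

\begin{rem}
ML-maximality was previously understood in special families, among them pencils \cite{FMS}, nets of conics \cite{DKRS} and hyperplanes \cite{AGKMS}. A formula for the ML-degree in terms of Segre classes appears in \cite{AGKMS}. In \cite{JKW} there are a necessary condition and a sufficient condition, which differ. Condition (d) is a counterpart of Pataki's description of bad spaces \cite{Pa}, with the varieties $D_r$ in place of the semidefinite cone. In optimization, equalities like \eqref{eq:clean} and bounds like (c) are known as intersection rules and error bounds; see \cite{LL,CSZ} for rank constraints.

For arbitrary $f$, Teissier's idealistic Bertini theorem \cite{Te} implies that $\NM_k(f)\neq\Gr(k,V)$; see \cite[Corollary~2.6]{MMW} and \cite[Section~3]{JKW}. Non-maximality caused by tangency at a smooth point of $\{f=0\}$ is described in \cite[Proposition~5.9]{MSUZ}. The varieties $G$ and $\Lambda$ come from the theory of $b$-functions and characteristic cycles \cite{Ka,Gi}. Sections~\ref{sec:cones} and~\ref{sec:proof} borrow the technique of specializing Lagrangian varieties from work on limits of tangent spaces and the strict Thom condition \cite{HMS,LT,BMM}.
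\end{rem}

Sections~\ref{sec:error} and~\ref{sec:tangent} contain the proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:bad}. Theorem~\ref{thm:general} is proved in Sections~\ref{sec:cones} and~\ref{sec:proof}. The examples in Section~\ref{sec:examples} show the limits of both theorems.

\section{Generalized inverses and error bounds}\label{sec:error}

In this section we prove that (a), (b) and (c) are equivalent, and deduce Corollary~\ref{cor:bad}. All conditions in Theorem~\ref{thm:exact} are invariant under congruence. Throughout the paper we use that the Zariski and Euclidean closures of a constructible set agree.

\begin{prop}\label{prop:ab}
Conditions (a) and (b) are equivalent.
\end{prop}

\begin{proof}
If $YAY=Y\neq0$, then $YA$ is a non-zero idempotent, so $\tr(YA)\neq0$. Hence (b) implies \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit} and let $0\neq Y\in\cL^{-1}$. Choose coordinates such that $Y=Q^{-1}\oplus0$, with $Q$ invertible of size $q$. Let $\overline A$ be the upper-left $q\times q$ block of $A$, and put $W=\{\overline A\mid A\in\cL\}$. The equation $YAY=Y$ means $\overline A=Q$, so we have to show that $Q\in W$.

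For $A\in\cL$, the map $Z\mapsto Z(I+AZ)^{-1}$ sends $M^{-1}$ to $(M+A)^{-1}$. By continuity it preserves $\cL^{-1}$ wherever it is defined. It sends $Y$ to $(Q+\overline A)^{-1}\oplus0$. Since $\cL^{-1}$ is a closed cone, it contains $(\CC Q+W)^{-1}\oplus0$. If $Q\notin W$, then $(\CC Q+W)^{-1}$ is a closed cone of dimension $\dim W+1$ in $\SSS^q$. It therefore contains a non-zero element $Y'$ of $W^\perp$. Then $Y'\oplus0$ lies in $\cL^{-1}\cap\cL^\perp$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ac}
Conditions (a) and (c) are equivalent. If $\cL$ is ML-maximal and is the complexification of a real space $\cL_\RR$, then (c) also holds for $\cL_\RR$.
\end{prop}

\begin{proof}
Assume (c). Let $Y=\lim M_j^{-1}$ with $M_j\in\cL$, and let $\rank Y=n-r>0$. The numbers $\sigma_{r+1}(M_j)=1/\sigma_{n-r}(M_j^{-1})$ are bounded. So there is a bounded sequence $A_j\in\cL$ with $\rank(M_j-A_j)\leq r$, and we may assume $A_j\to A$. Multiplying by $M_j^{-1}$ and taking the limit gives $\rank(I-YA)\leq r$. Thus $YA$ has the eigenvalue $1$ at least $n-r$ times, and the eigenvalue $0$ at least $r$ times. Hence $\tr(YA)=n-r\neq0$, which proves \eqref{eq:crit}.

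Now assume (a) and fix $r$. We claim that there is a constant $\kappa_0$ with the following property: for every $M\in\cL$ with $\sigma_{r+1}(M)=1$, there is a $B\in\cL$ with
\[
\|B\|\leq\kappa_0\quad\text{and}\quad\sigma_{r+1}(M+B)\leq\tfrac12 .
\]
Rescaling and iterating this step produces a convergent series of corrections, whose sum moves $M$ into $\cL\cap D_r$. So the claim gives (c) with $\kappa=2\kappa_0$.

Suppose that the claim fails, and let $M_j$ violate it for $\kappa_0=j$. The functions $p_j(A)=\det(M_j+A)$ are non-zero polynomials on $\cL$ of degree at most $n$. After passing to a subsequence, suitable multiples of them converge to a polynomial $p\neq0$. Choose $A\in\cL$ with $p(A)\neq0$ and put $P_j=M_j+A$. For large $j$ this matrix is invertible, and for each $B\in\cL$ the sequence
\[
\tr(BP_j^{-1})=\partial_Bp_j(A)/p_j(A)
\]
converges. By \eqref{eq:crit}, the projection from $\cL^\perp$ is proper on the closed cone $\cL^{-1}$. So the sequence $P_j^{-1}$ is bounded, and we may assume $P_j^{-1}\to Y\in\cL^{-1}$. Since $\sigma_{r+1}(P_j)\leq1+\|A\|$, we have $\rank Y\geq n-r$.

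By Proposition~\ref{prop:ab} there is a $B\in\cL$ with $YBY=Y$. The matrices $R_j=P_j^{-1}BY$ satisfy
\[
R_j\to Y\quad\text{and}\quad(P_j-B)R_j=BY-BR_j\to0 .
\]
Let $U\subset\CC^n$ be a subspace of dimension $n-r$ on which $Y$ is injective. For large $j$ the space $R_jU$ has dimension $n-r$, and the norm of $P_j-B$ on it tends to zero. The min-max principle gives $\sigma_{r+1}(M_j+A-B)\to0$. This contradicts the choice of $M_j$ for large $j$.

In the real case we take $M_j$ and $A$ real. Then $Y$ is real, and we may replace $B$ by its real part.
\end{proof}

We record a consequence of the Schur complement formula. If $X=I\oplus0$, then the Schur complement of the upper-left block of $X+tA$ is $tA|_{\ker X}+O(t^2)$. This proves the inclusion ``$\subset$'' in \eqref{eq:clean}. It also shows that
\begin{equation}\label{eq:schur}
\rank X+\rank(A|_{\ker X})\leq r<n\quad\Longrightarrow\quad\sigma_{r+1}(X+tA)=O(t^2).
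\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bad}]
Let $\cL_\RR$ be bad. Let $X$ be a positive semidefinite matrix of maximal rank in $\cL_\RR$, and choose coordinates with $X=I\oplus0$. By Pataki's theorem \cite{Pa}, in the form of \cite[Theorem~5]{JS}, there is an $A\in\cL_\RR$ whose blocks satisfy $A_{22}\succeq0$ and $\im A_{21}\not\subset\im A_{22}$. We may assume $A_{22}=I\oplus0$. Put $r=\rank X+\rank A_{22}$, so that $r<n$.

Suppose that the complexification is ML-maximal. By \eqref{eq:schur} and Proposition~\ref{prop:ac}, there are matrices $M(t)=X+tA+O(t^2)$ in $\cL_\RR$ of rank at most $r$. For small $t>0$ the leading $r\times r$ block of $M(t)$ is positive definite, so $M(t)\succeq0$. Maximality of the rank of $X$, applied to $X+M(t)$, gives $\ker X\subset\ker M(t)$. Dividing by $t$ and letting $t\to0$, we find $\ker X\subset\ker A$. So $A_{21}=0$, a contradiction.
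\end{proof}

\section{Tangent cones and iterated restrictions}\label{sec:tangent}

We turn to condition (d). For a variety $Z$ and a point $x\in Z$, the tangent cone $\TC_xZ$ is the fibre over $t=0$ of the \emph{deformation space}
\[
\overline{\{(z,t)\mid t\neq0,\ x+tz\in Z\}}.
\]
Its dimension is the local dimension of $Z$ at $x$.

\begin{prop}\label{prop:ad}
If $\cL$ is regular and ML-maximal, then every iterated restriction of $\cL$ is regular, ML-maximal and clean.
\end{prop}

\begin{proof}
By (c) and \eqref{eq:schur}, the space $\cL$ is clean. Let $X=I\oplus0\in\cL$ be singular, and put $W=\cL|_{\ker X}$. If $W$ were not regular, then \eqref{eq:clean} would give $\TC_X(\cL\cap D_{n-1})=\cL$. This is impossible because $\cL\not\subset D_{n-1}$.

If $A\in\cL$ is non-degenerate on $\ker X$, then $t(X+tA)^{-1}\to0\oplus(A|_{\ker X})^{-1}$. Hence $0\oplus W^{-1}\subset\cL^{-1}$. Since also $0\oplus W^\perp\subset\cL^\perp$, the space $W$ is ML-maximal. The assertion follows by induction.
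\end{proof}

For the converse we take Schur complements repeatedly. These are not linear, so the induction has to allow perturbations. An \emph{unfolding} of a linear space $W\subset\SSS^m$ is a holomorphic map $S$ from a neighbourhood of $0\times W$ in some $\CC^p\times W$ to $\SSS^m$ such that, for all $u\in W$, we have $S(0,u)=u$ and
\begin{equation}\label{eq:unfold}
\codim_{(0,u)}S^{-1}(D_r)\leq\codim_u(W\cap D_r),\qquad\text{where }r=\rank u .
\end{equation}
The local codimensions are taken in $\CC^p\times W$ and in $W$.

\begin{lemma}\label{lem:unfold}
Suppose that every iterated restriction of $W\subset\SSS^m$ is clean, and let $S$ be an unfolding of $W$. Let $(w_j,u_j)\to(0,u)$ with $u\neq0$, and assume that the matrices $S_j=S(w_j,u_j)$ are invertible. If $\lambda_jS_j^{-1}\to Y\neq0$ for some scalars $\lambda_j$, then $Y\notin W^\perp$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
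By Propositions~\ref{prop:ab}, \ref{prop:ac} and~\ref{prop:ad}, it remains to show that (d) implies (a). Let $0\neq Y=\lim M_j^{-1}$ with $M_j\in\cL$. Apply Lemma~\ref{lem:unfold} to $W=\cL$, to the trivial unfolding with $p=0$, and to a convergent subsequence of $u_j=M_j/\|M_j\|$. It gives $Y\notin\cL^\perp$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unfold}]
We use induction on $m$. If $u$ is invertible, then $Y$ is a multiple of $u^{-1}$, and $\tr(uY)\neq0$. Otherwise write $u=I\oplus0$ with kernel of dimension $m'$, where $0<m'<m$. Put $W'=W|_{\ker u}\subset\SSS^{m'}$. Near $(0,u)$, let $T$ be the Schur complement of the upper-left block of $S$. It has the same corank as $S$ and vanishes at $(0,u)$. Its derivative along $W$ at that point is the restriction map $W\to W'$, whose kernel we call $W_0$.

\emph{A new map.} Choose linear projections $\rho:\SSS^{m'}\to W'$ and $W\to W_0$. They give local coordinates $(w,v,u')$ centred at $(0,u)$, where $v\in W_0$ and $u'=\rho\circ T\in W'$. Since $W$ is clean, $\TC_u(W\cap D_{m-m'})=W_0$. By \eqref{eq:unfold}, the set $\{T=0\}$ therefore has codimension at most $\dim W'$. It lies in the manifold $\{u'=0\}$ of codimension $\dim W'$, so the two agree near the origin. Consequently
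\[
S'(w,v,t,u'):=T(w,v,tu')/t
\]
is holomorphic near $\{(0,0,0)\}\times W'$, and $S'(0,0,0,u')=u'$.

\emph{The map $S'$ is an unfolding of $W'$, with parameters $(w,v,t)$.} Let $a'\in W'$ have corank $q$. Put $r'=m'-q$, $r=m-q$ and $c=\codim_{a'}(W'\cap D_{r'})$. Lift $a'$ to $a\in W$. Since $W$ is clean, $\TC_u(W\cap D_r)$ is the preimage of $W'\cap D_{r'}$ in $W$, so it has codimension $c$ at $a$. The deformation space of $W\cap D_r$ at $u$ has no component in $\{t=0\}$, so it has codimension $c$ at $(a,0)$. We obtain points $b_i=u+t_ia_i$, with $0\neq t_i\to0$ and $a_i\to a$, at which $W\cap D_r$ has codimension at most $c$.

The coordinates of $(0,b_i)$ are $(0,v_i,t_ia_i')$, with $v_i\to0$ and $a_i'\to a'$. The matrices $S'(0,v_i,t_i,a_i')$ converge to $a'$ and have the same corank as $b_i$. So $b_i$ has rank exactly $r$ for large $i$. By \eqref{eq:unfold}, the set $S^{-1}(D_r)$ has codimension at most $c$ at $(0,b_i)$. For $t\neq0$ the map $(w,v,t,u')\mapsto(w,v,tu')$ is a submersion, and it pulls $S^{-1}(D_r)$ back to $S'^{-1}(D_{r'})$. So the latter set has codimension at most $c$ at $(0,v_i,t_i,a_i')$. By upper semicontinuity of local dimension, the same holds at $(0,0,0,a')$. This is \eqref{eq:unfold} for $S'$.

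\emph{The induction step.} Let $(w_j,v_j,u_j')$ be the coordinates of $(w_j,u_j)$, and let $T_j$ be the value of $T$ there. Since $T_j$ is invertible, $u_j'\neq0$. Put $\tau_j=\|u_j'\|$. Then $T_j=\tau_jS'(w_j,v_j,\tau_j,u_j'/\tau_j)$, and we may assume that $u_j'/\tau_j$ converges. The block inversion formula gives
\[
S_j^{-1}=\begin{pmatrix}g_j\\ I\end{pmatrix}T_j^{-1}\begin{pmatrix}g_j^T&I\end{pmatrix}+O(1),\qquad g_j\to0,
\]
and the lower-right block of $S_j^{-1}$ is $T_j^{-1}$. As $T_j\to0$, we have $\lambda_j\to0$. Hence $Y=0\oplus Y'$ with $Y'=\lim\lambda_jT_j^{-1}$. By induction $Y'\notin W'^\perp$, and so $Y\notin W^\perp$.
\end{proof}

\section{Characteristic cones}\label{sec:cones}

From now on $f$ is a non-constant homogeneous polynomial on $V=\CC^N$. The variety $G$ is irreducible of dimension $N+1$, and it is invariant under scaling $x$ and $y$ separately. Put $s=\langle x,y\rangle/\deg f$, so that $\Lambda=G\cap\{s=0\}$. By Euler's formula, $y=s\,\nabla f(x)/f(x)$ on the part of $G$ where $f(x)\neq0$. This gives the identity of rational $1$-forms
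\begin{equation}\label{eq:form}
\langle y,\dd x\rangle=s\,\dd\log f\qquad\text{on }G .
\end{equation}
We denote the normalization of $G$ by $\widetilde G$. An \emph{arc} is a germ of a holomorphic map from $(\CC,0)$, with parameter $\eps$. Every point of an irreducible variety is the initial point of an arc that lies in a given dense Zariski open set for $\eps\neq0$.

We need two elementary facts about $1$-forms.
\begin{enumerate}
\item[(F1)] Let $E$ be a prime divisor on a normal variety, and let $\lambda$ and $F\neq0$ be regular functions with $\lambda|_E=0$. Then $\lambda\,\dd\log F$ is regular at a general point of $E$ and restricts to zero on $E$. This follows by writing $F$ as a unit times a power of a local equation of $E$.
\item[(F2)] If $\langle y,\dd x\rangle$ restricts to zero on an irreducible variety in $V\times V^*$, then this variety lies in the conormal variety of its projection to $V$. In particular, its dimension is at most $N$. Indeed, at a general point, $y$ annihilates the tangent space of the projection.
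\end{enumerate}

The next lemma is well known \cite{Ka,Gi}.

\begin{lemma}\label{lem:lambda}
We have $G\cap\{f=0\}\subset\Lambda$. Every component of $\Lambda$ equals $\Con(Z)$ for an irreducible cone $Z$, and either $Z=V$ or $Z\subset\{f=0\}$.
\end{lemma}

\begin{proof}
Take an arc in $G$ that starts in $\{f=0\}$ and is not contained in it. The residue of \eqref{eq:form} along the arc gives $s(0)\ord f=0$, which proves the first claim. The components of $\Lambda$ have dimension $N$, so they are conormal varieties by \eqref{eq:form}, (F1) and (F2). Over $\{f\neq0\}$, the set $\Lambda$ is given by $y=0$.
\end{proof}

The linear characteristic cones do not contribute to $\NM_k(f)$. The next two lemmas are the reason. The first is a form of the generic strict Thom condition \cite{HMS}.

\begin{lemma}\label{lem:linear}
Let $Z$ be a linear characteristic cone, and let $E\subset\widetilde G$ be a prime divisor over $\Con(Z)=Z\times Z^\perp$. If a linear function $\ell$ on $V\times V^*$ vanishes on $Z\times Z^\perp$, then $\ell/s$ has no pole along $E$.
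\end{lemma}

\begin{proof}
Choose coordinates $x=(x',x'')$ with $Z=\{x'=0\}$, and dual coordinates $y=(y',y'')$. Put $q=(x'',y')$ and $p=(y'',-x')$. Then $Z\times Z^\perp=\{p=0\}$, and differentiating \eqref{eq:form} gives
\[
\sum_i\dd p_i\wedge\dd q_i=\dd s\wedge\dd\log f .
\]
At a general point of $E$, the variety $\widetilde G$ is smooth and $E\to Z\times Z^\perp$ is a local isomorphism. So we have local analytic coordinates $(q,\eps)$ with $E=\{\eps=0\}$, $s=\eps^m$ and $f=\eps^au$ for a unit $u$. Comparing the coefficients of $\dd\eps\wedge\dd q_i$ yields
\[
\partial p_i/\partial\eps=m\,\eps^{m-1}\,\partial(\log u)/\partial q_i .
\]
Since $p_i$ vanishes on $E$, it is divisible by $\eps^m=s$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $Z\neq V$ be a linear characteristic cone and let $y_0\in Z^\perp$. Let $Q\in\widetilde G$ be a point over $Z\times\{y_0\}$ such that every component of $\{s=0\}$ through $Q$ lies over $Z\times Z^\perp$. Then $\langle x,y_0\rangle/s$ is regular at $Q$, and its value there is a positive rational number.
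\end{lemma}

\begin{proof}
We use the coordinates of the previous proof. By Lemma~\ref{lem:linear} and normality, $\xi=x'/s$ and $\eta=y''/s$ are regular at $Q$. So is $\langle x,y_0\rangle/s=\langle\xi,y_0'\rangle$. Equation \eqref{eq:form} becomes
\[
\dd\log f=\langle y',\xi\rangle\,\dd\log s+\langle y',\dd\xi\rangle+\langle\eta,\dd x''\rangle .
\]
Take residues along an arc that starts at $Q$ and is not contained in $\{s=0\}$. We find that the value in question is $\ord f/\ord s$. It is positive because $f$ vanishes on $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

One inclusion follows from a dimension count.

\begin{prop}\label{prop:easy}
If $Z$ is a nonlinear characteristic cone of codimension $c<k$, then $\Ch(Z,k)\subset\NM_k(f)$.
\end{prop}

\begin{proof}
Let $(x,y)$ be a general point of $\Con(Z)$, and let $L$ be a general $k$-dimensional space with $x\in L\subset y^\perp$. Such spaces are dense in $\Ch(Z,k)$. Since $Z$ is nonlinear, $Z\not\subset y^\perp$. The space $L$ is cut out of $y^\perp$ by general hyperplanes through the line $\CC x$, so $\dim(L\cap Z)\leq\max(k-c,1)=k-c$.

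Near $(x,y)$, the set $\Lambda$ is a vector bundle of rank $c$ over $Z$. So $\Lambda\cap(L\times V^*)$ has dimension at most $k$ there. But every component of $G\cap(L\times V^*)$ has dimension at least $k+1$. Hence $(x,y)$ is a limit of points of $G\cap(L\times V^*)$ with $s\neq0$. At these points $f\neq0$, by Lemma~\ref{lem:lambda}. Thus $L$ is regular, and $0\neq y\in L^{\nabla f}\cap L^\perp$.
\end{proof}

The other inclusion rests on two lemmas. The first finds a nonlinear characteristic cone to which $L$ is tangent. The second allows us to replace that cone by a larger one. We apply both before proving them.

\begin{lemma}\label{lem:key}
Let $L$ be regular and not ML-maximal. Then there are a nonlinear characteristic cone $Z$, a point $(x_0,y_0)\in\Con(Z)$ and a vector $v\in\TC_{x_0}Z$ such that $x_0,v$ are linearly independent elements of $L$ and $0\neq y_0\in L^\perp$.
\end{lemma}

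\begin{lemma}\label{lem:neighbour}
Let $Z$ be a nonlinear characteristic cone.
\begin{enumerate}
\item[(i)] If $\dim Z\leq N-2$, then there is a nonlinear characteristic cone $Z'\supsetneq Z$ such that $\Con(Z)\cap\Con(Z')$ has a component of dimension $N-1$ that dominates $Z$.
\item[(ii)] If $\dim Z^\vee\leq\dim V^{\nabla f}-2$, then there is a nonlinear characteristic cone $Z'$ with $Z'^\vee\supsetneq Z^\vee$ such that $\Con(Z)\cap\Con(Z')$ has a component of dimension $N-1$ that dominates $Z^\vee$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:hard}
If $L\in\Gr(k,V)$ is regular and not ML-maximal, then $L\in\Ch(Z,k)$ for some nonlinear characteristic cone $Z$ with $\codim Z<k$.
\end{prop}

\begin{proof}
Take $Z,x_0,y_0,v$ from Lemma~\ref{lem:key}; in particular, $k\geq2$. If $\codim Z<k$, we are done. Otherwise we apply Lemma~\ref{lem:neighbour}(i) repeatedly until the codimension drops below $k$. The last step gives nonlinear characteristic cones $Z\subset Z_1\subsetneq Z_2$ with $\codim Z_1\geq k>\codim Z_2$. For general $x\in Z_1$, the cone
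\[
R_x=\{y\mid(x,y)\in\Con(Z_1)\cap\Con(Z_2)\}
\]
has dimension at least $\codim Z_1-1\geq k-1$.

We have $v\in\TC_{x_0}Z_1$, and the deformation space of $Z_1$ at $x_0$ is irreducible. Choose an arc $(z(\eps),t(\eps))$ in it, starting at $(v,0)$, such that $x(\eps)=x_0+t(\eps)z(\eps)$ is a general point of $Z_1$ and $t(\eps)\neq0$ for $\eps\neq0$. Then $\dot x/\dot t\to v$. The cone $R_{x(\eps)}$ annihilates the tangent vectors $x(\eps)$ and $\dot x(\eps)$ of $Z_1$.

Extend $x_0,v$ to a basis $x_0,v,b_3,\dots,b_k$ of $L$. Since $\dim R_{x(\eps)}\geq k-1$, this cone contains a unit vector that annihilates $b_3,\dots,b_k$. Any limit $y$ of these vectors satisfies $0\neq y\in L^\perp$ and $(x_0,y)\in\Con(Z_2)$. Hence $L\in\Ch(Z_2,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The sets $\Ch(Z,k)$ are closed, so the first assertion follows from Propositions~\ref{prop:easy} and~\ref{prop:hard}.

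Now let $k<\dim V^{\nabla f}$, and let $Z$ be a nonlinear characteristic cone with $\dim Z^\vee<k$. Repeated use of Lemma~\ref{lem:neighbour}(ii) gives nonlinear characteristic cones $Z_1,Z_2$ with $Z^\vee\subset Z_1^\vee\subsetneq Z_2^\vee$ and $\dim Z_1^\vee<k\leq\dim Z_2^\vee$. The cone
\[
R_y=\{x\mid(x,y)\in\Con(Z_1)\cap\Con(Z_2)\}\subset y^\perp
\]
has dimension at least $N-1-\dim Z_1^\vee\geq N-k$. This holds for general $y\in Z_1^\vee$, and hence for all $y\in Z_1^\vee$ by semicontinuity.

If $L\in\Ch(Z,k)$, pick $0\neq y\in L^\perp\cap Z^\vee$. The space $L$ has codimension $N-k-1$ in $y^\perp$, so it contains a non-zero vector of $R_y$. Therefore $\Ch(Z,k)\subset\Ch(Z_2,k)$.

It remains to check that $\codim Z_2<k$. Otherwise the inclusion $R_y\subset Z_2$ is an equality, and $\dim Z_1^\vee=k-1$. For general $y\in Z_1^\vee$, the nonlinear cone $Z_2$ is then a hypersurface in the conormal space of $Z_1^\vee$ at $y$, so it spans that space. The closure of the union of these conormal spaces is $Z_1$. So $Z_1$ is the linear span of $Z_2$, a contradiction.
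\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
There is an arc $(x(\eps),y(\eps))$ in $G\cap(L\times V^*)$ with $f(x(\eps))\neq0$ for $\eps\neq0$, whose initial point $(x_0,y_0)$ satisfies $x_0\neq0$ and $0\neq y_0\in L^\perp$. After rescaling, $x(\eps)$ lies in an affine hyperplane that avoids the origin. Along the arc, $s$ vanishes to some order $m\geq1$. We have $f(x_0)=0$, since otherwise $y_0=s(0)\nabla f(x_0)/f(x_0)=0$.

Write $x(\eps)=x_0+\eps^az(\eps)$ with $a\geq1$ and $v:=z(0)\neq0$. Then $x_0$ and $v$ are linearly independent elements of $L$. Along the arc, the right-hand side of \eqref{eq:form} has order exactly $m-1$. The left-hand side has order at least $a$, because $\langle y_0,v\rangle=0$. Hence $a<m$.

Let $\cG$ be the normalization of the closure of
\[
\{(z,y,t,\lambda)\mid t\neq0,\ (x_0+tz,y)\in G,\ \lambda=s(x_0+tz,y)/t\}\subset V\times V^*\times\CC^2 .
\]
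It is irreducible of dimension $N+2$, and $\cG\cap\{t\neq0\}\cong\widetilde G\times\CC^*$. The arc $(z(\eps),y(\eps),\eps^a,s(\eps)/\eps^a)$ lifts to $\cG$. Since $a<m$, its initial point $P$ lies over $(v,y_0,0,0)$.

\emph{Step 1: no component $E$ of $\{\lambda=0\}\subset\cG$ lies in $\{t=0\}$.} With $F=f(x_0+tz)$, equation \eqref{eq:form} reads
\[
\langle y,\dd z\rangle=\lambda\,\dd\log F-\langle y,z\rangle\,\dd\log t .
\]
Suppose that $t$ vanishes on $E$. By (F1), the last term has no pole along $E$, which forces $\langle y,z\rangle$ to vanish on $E$. By (F1) again, $\langle y,\dd z\rangle$ restricts to zero on $E$. But $E$ has dimension $N+1$, and it maps finitely to $V\times V^*$ because $t=\lambda=0$ on $E$. This contradicts (F2).

So each component $E$ of $\{\lambda=0\}$ is the closure of $E_0\times\CC^*$, where $E_0\subset\widetilde G$ is a divisor over $\Con(Z_E)$ for a characteristic cone $Z_E$. If $P\in E$, then $(x_0,y_0)\in\Con(Z_E)$ and $v\in\TC_{x_0}Z_E$. It therefore suffices to find a component through $P$ for which $Z_E$ is nonlinear. Assume by contradiction that $Z_E$ is linear for every $E$ through $P$. For each such $E$ we have $x_0\in Z_E$ and $y_0\in Z_E^\perp$, and $E$ maps finitely onto $Z_E\times Z_E^\perp\times\CC\times0$.

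\emph{Step 2: a function that vanishes at $P$.} Consider the rational function
\[
\psi=\langle z,y_0\rangle/\lambda=\langle x,y_0\rangle/s,\qquad\text{where }x=x_0+tz .
\]
By Lemma~\ref{lem:linear}, it has no pole along any divisor through $P$. So it is regular at $P$. It vanishes on our arc because $z(\eps)\in L$. Hence $\psi(P)=0$.

\emph{Step 3: the same function is positive at $P$.} Choose $E$ through $P$ such that $Z=Z_E$ is maximal under inclusion. We have $Z\neq V$, since $y_0\neq0$. Let $B$ be a component of $E\cap\{y=y_0\}$ through $P$. This set is cut out of $E$ by $\dim Z^\perp$ equations, so $\dim B\geq\dim Z+1$. By finiteness, $B$ maps onto $Z\times\{y_0\}\times\CC\times0$.

Let $Q$ be a general point of $B$, so that $t(Q)\neq0$. Any component $E'$ of $\{\lambda=0\}$ through $Q$ contains $B$. It therefore contains $P$ and satisfies $Z_{E'}\supset Z$. By maximality, $Z_{E'}=Z$. Now Lemma~\ref{lem:positive} shows that $\psi(Q)$ is a positive rational number. A rational function on $B$ with countably many values on a dense open set is constant. So $\psi(P)>0$, contradicting Step~2.
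\end{proof}

For the last proof we recall two classical theorems.
\begin{itemize}
\item Kleiman's theorem \cite{Kl}: given a morphism from an irreducible variety to a homogeneous space, the preimage of a general translate of a subvariety is empty or of the expected pure dimension.
\item The negativity theorem \cite{Mu}: if a proper generically finite morphism from a smooth surface contracts the support of a non-zero divisor $B$ to points, then $B^2<0$. This reduces to the birational case by Stein factorization.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:neighbour}]
Let $e$ be the dimension of the image of $G$ in $V$. We prove (i) under the hypothesis $\dim Z\leq e-2$, without using that $e=N$. The argument uses only the dimension, irreducibility and scaling invariance of $G$, the decomposition of $\Lambda$ into conormal varieties, and Lemma~\ref{lem:linear}. By biduality, these are symmetric in $V$ and $V^*$. So exchanging the two spaces proves (ii).

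Put $c=\codim Z$. Let $\Gamma$ be the normalization of the projectivization of $G$ in $V\times\PP V^*$. It has dimension $N$. Since $Z$ is nonlinear, there is a $w\in Z$ such that $\langle w,y\rangle$ does not vanish identically on $\Con(Z)$. Consider the rational function
\[
h=\langle w,y\rangle/s\qquad\text{on }\Gamma .
\]
By Lemma~\ref{lem:linear}, it has no pole along the divisors that lie over $\PP\Con(Z')$ for a linear characteristic cone $Z'\supset Z$.

Suppose that (i) fails, and let $Z'\neq Z$ be a characteristic cone that is not a linear space containing $Z$. Then each component of $\PP\Con(Z)\cap\PP\Con(Z')$ either does not dominate $Z$ or has dimension at most $N-3$.

Choose a general affine subspace $U\subset V$ of dimension $c$ and a general linear subspace $H\subset V^*$ of codimension $c-2$. The product $U\times\PP H$ has codimension $N-2$ in the homogeneous space $V\times\PP V^*$, and $U\cap Z$ is a non-empty finite set of general points of $Z$. Kleiman's theorem gives the following.
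\begin{itemize}
\item The product $U\times\PP H$ avoids all the intersections $\PP\Con(Z)\cap\PP\Con(Z')$ above.
\item It meets $\PP\Con(Z)$ in a non-empty finite union of lines, each contracted to a point of $V$. On none of them does $\langle w,y\rangle$ vanish identically.
\item Its preimage $\Sigma\subset\Gamma$ has pure dimension two, and no component of $\Sigma$ lies in $\{s=0\}$.
\end{itemize}
Let $C\subset\Sigma$ be the preimage of these lines. Every polar divisor of $h$ on $\Gamma$ that meets $C$ lies over $\PP\Con(Z)$. So in a neighbourhood of $C$, the function $h|_\Sigma$ is regular away from $C$. It has a pole along every curve in $C$.

The proper map $\Sigma\to V$ is generically finite on each component. Indeed, the general fibre of $\Gamma\to V$ over its image has dimension $N-e\leq c-2$. So for a general triple $(\gamma,U,H)$ with $\gamma\in\Sigma$, the point $\gamma$ is isolated in its fibre of $\Sigma\to V$. These triples form an irreducible variety. Hence, for general $(U,H)$, the points of $\Sigma$ that are not isolated in their fibres form a set of dimension at most one.

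Take a resolution of a component of $\Sigma$ that contains a curve of $C$. On this surface write $\mathrm{div}(h)=A-B$, where $B\neq0$ is the part of the polar divisor that lies over $C$. The divisor $B$ is complete and contracted to points of $V$. The divisor $A$ is effective near $B$ and has no component in common with it. Therefore
\[
0=\mathrm{div}(h)\cdot B=A\cdot B-B^2>0,
\]
a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with two applications of condition (d).

\begin{exa}\label{ex:graph}
The Gaussian graphical model $\cL$ of a graph consists of the symmetric matrices that vanish at the non-edges. It is ML-maximal if and only if the graph is a disjoint union of cliques. For such a graph, $\cL^{-1}=\cL$ meets $\cL^\perp$ trivially.

Any other graph has an induced path on three vertices, say with edges $12$ and $23$. The model $W\subset\SSS^3$ of this path is the restriction of $\cL$ to the kernel of a diagonal matrix. Let $X=E_{22}$ and $A=E_{12}+E_{21}+E_{23}+E_{32}$, so that $A|_{\ker X}=0$. Every $M\in W\cap D_1$ satisfies $M_{12}M_{23}=M_{13}M_{22}=0$. Hence $A\notin\TC_X(W\cap D_1)$, and $W$ is not clean.

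Graphical models contain the identity matrix, so they are never bad. Thus the converse of Corollary~\ref{cor:bad} is false.
\end{exa}

\begin{exa}
The restrictions in (d) cannot be omitted. Consider the net of conics from \cite[Section~4]{JKW},
\[
\cL=\left\{\begin{pmatrix}a&0&b\\0&b&c\\b&c&0\end{pmatrix}\right\},\qquad\det=-(ac^2+b^3).
\]
Its points of rank two are smooth points of this cuspidal cubic, so \eqref{eq:clean} holds there. At the cusp $X=E_{11}$, both sides of \eqref{eq:clean} equal $\{b=c=0\}$ for $r=1$ and $\{c=0\}$ for $r=2$. So $\cL$ is clean. Its restriction to $\ker X$ has determinant $-c^2$ and is not clean at $(b,c)=(1,0)$. Accordingly, (c) fails. The matrix with $(a,b,c)=(1,t,0)$ has $\sigma_3$ of order $t^2$, while its distance to $\cL\cap D_2$ has order $t^{3/2}$.
\end{exa}

The remaining examples concern Theorem~\ref{thm:general}.

\begin{exa}
Every regular subspace is ML-maximal if and only if $f$ is a product of linear forms. Indeed, by Lemma~\ref{lem:neighbour}(i), every nonlinear characteristic cone lies in a nonlinear component of $\{f=0\}$. Conversely, such a component is a characteristic cone by Lemma~\ref{lem:lambda}, and it contributes to $\NM_k(f)$ for all $2\leq k<N$. For $f=x_1\cdots x_N$ we recover the ML-maximality of spaces of diagonal matrices \cite[Section~3]{SU}.
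\end{exa}

\begin{exa}\label{ex:quadric}
Let $f=x_1^2+\dots+x_e^2$ with $3\leq e<N$, so that $\dim V^{\nabla f}=e$. The only nonlinear characteristic cone is $Z=\{f=0\}$, and $\dim Z^\vee=e-1$. Hence $\NM_e(f)=\Ch(Z,e)$ is non-empty and is not a hypersurface. So the range of $k$ in the second part of Theorem~\ref{thm:general} is optimal.
\end{exa}

\begin{exa}
For general $f$, the hypersurface $\{f=0\}$ does not determine which individual spaces are ML-maximal. In the coordinates $(u,a,b,c)$ on $\CC^4$, let
\[
f_1=(u+a)(u-a)(ac-b^2),\qquad f_2=(u+a)f_1,\qquad L=\{u=0\}.
\]
Since $f_1$ is even in $u$, the derivative $\partial_uf_1$ vanishes on $L$. So $L$ is ML-maximal for $f_1$. On the other hand, at the point $(0,3t^2,2t,1)\in L$ we have
\[
3t^2\,\nabla\log f_2=(1,\,0,\,12t,\,-9t^2)\longrightarrow(1,0,0,0)\in L^\perp .
\]
So $L$ is not ML-maximal for $f_2$.

Both polynomials are hyperbolic, with the closed hyperbolicity cone given by $u\geq|a|$ and $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)\succeq0$. The image of its dual cone in $\mathrm{Hom}(L_\RR,\RR)$ is the sum of the $2\times2$ positive semidefinite cone and the line $\RR E_{11}$. This sum is not closed. Thus $f_1$ shows that Corollary~\ref{cor:bad} does not extend to all hyperbolic polynomials.
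\end{exa}

\end{document}
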